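\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{assum}{Assumption}
\newtheorem{exam}{Example}
\newtheorem{Rmk}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}{\mathbf 1}

\title{\bf Exact Distribution of Multiscale Scan Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scanning all intervals of a sequence is a standard way to detect a cluster or a change of unknown position and length. The null distribution of the resulting maximum is usually simulated or approximated, because the known exact methods must remember too much of the past. We show that for count data it can be computed exactly in polynomial time. The result covers one-sided and two-sided standardized scans, the D\"umbgen--Spokoiny penalty, likelihood ratio scans, and their conditional versions, including Kulldorff's temporal scan and circular binary segmentation. The key fact is that, when the rejection boundary is concave, inclusion--exclusion stays exact after all terms containing two partially overlapping intervals are deleted. This gives a convolution recursion of Wiener--Hopf type. For $n$ identically distributed counts with total at most $D$, it takes $O(nD\log n\log(nD))$ arithmetic operations, whereas a Markov chain embedding can need $2^{\Omega(n^{1/4})}$ states. The recursion also holds for hidden Markov and continuous data. As an application, we obtain a fully polynomial approximation scheme for the Davies--Kovac problem of minimizing the number of local extremes subject to multiresolution constraints.
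\end{abstract}

\section{Introduction}

Many monitoring problems ask whether a sequence contains a stretch on which its level is unusual. Examples are an outbreak in daily case counts \cite{LK85,Kul97} and a deleted segment of a chromosome \cite{OVLW04}. The length of the stretch is rarely known, so one tests every interval and reports the largest statistic. The null distribution of this maximum supplies the $p$-value, and it also determines the confidence statements of multiscale regression and change-point methods \cite{DK01,DS01,FMS14}.

To describe the problem, let $X_1,\dots,X_n$ be the observations and let $0=t_0<t_1<\dots<t_n=T$ be cumulative exposures, with $t_i=i$ in the simplest case. For an interval $I=(i,j]$, $0\le i<j\le n$, put $S(I)=X_{i+1}+\dots+X_j$ and $|I|=t_j-t_i$. A multiscale scan statistic has the form
\[
M_n=\max_I\Psi\{|I|,S(I)\}.
\]
For the usual choices of $\Psi$, its distribution function at a threshold $c$ is
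\begin{equation}\label{eq:target}
\PP\bigl\{v(|I|)\le S(I)\le u(|I|)\text{ for every }I\bigr\},
\end{equation}
where the boundaries $u$ and $v$ depend on $c$. We call $I$ \emph{rejected} if $S(I)\notin[v(|I|),u(|I|)]$.

Exact calculation of scan probabilities goes back to Naus \cite{Naus65}; see \cite{GNW01} for the theory with one fixed window. Efficient recursions are known when one endpoint is fixed, as in testing for a single change \cite{Wor86}, and when the boundary is affine, as for the local score \cite{MD01}. Markov chain embedding \cite{Fu01} treats several windows at once \cite{WGF13}, with a state space that can grow exponentially in the longest window. For all intervals and a curved boundary, the available tools are tail approximations and limit theorems \cite{Loa91,SV95,KW14}, conservative calibrations \cite{WP22}, and simulation \cite{Kul97,NP01,OVLW04,FMS14}. To our knowledge, no polynomial-time exact algorithm was known, even for the one-sided standardized scan of coin tosses.

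The difficulty is one of memory. With a curved boundary, many past starting points can each be the most dangerous one for some future endpoint. A method that reads the data from left to right must keep track of all of them, and Proposition \ref{prop:states} shows that this cost cannot be avoided. Plain inclusion--exclusion is no better, since it has $2^{n(n+1)/2}$ terms and overlapping intervals are dependent.

In this paper, we compute \eqref{eq:target} by summing only over families of intervals that are pairwise nested or disjoint. We prove that this restricted inclusion--exclusion is exact, and that it factorizes over independent blocks. Several ingredients have precedents. Shortened inclusion--exclusion identities are the subject of the abstract tube theory of Naiman and Wynn \cite{NW97}. Non-crossing configurations are familiar from transport with concave costs \cite{McC99} and from triangulations of root polytopes \cite{GGP97}. Our signed correction term plays the role of the cluster generating function of Goulden and Jackson \cite{GJ79}. The new point is that this term is carried entirely by rejected intervals, so it can be found without listing any forbidden patterns.

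We make three contributions. First, we prove an exact recursion for \eqref{eq:target} under a concavity condition that the standard scan statistics satisfy. Second, we show that for count data it runs in polynomial time, and in the identically distributed case in time nearly linear in the size of its table. Third, we use it to optimize over the multiresolution confidence region of Davies and Kovac \cite{DK01}, with the constraints on all intervals retained.

Section \ref{sec:method} describes the statistics and the recursion. Section \ref{sec:theory} states its exactness and cost. Section \ref{sec:num} gives a numerical illustration, Section \ref{sec:app} treats multiresolution regression, and Section \ref{sec:disc} concludes. All proofs are in the Supplementary Material below.

\section{Exact Calibration of Multiscale Scans}\label{sec:method}

We first list the statistics of interest, then give the recursion for independent data, and then extend it to dependent data.

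\subsection{Test statistic}

In the following examples, $h$ is the length of an interval and $s$ is its sum.

\begin{exam}[Known baseline]\label{ex:known}
Let $\mu$ be the null mean per unit exposure. The standardized scan uses
\[
\Psi(h,s)=\frac{|s-\mu h|}{\sigma\sqrt h}-\kappa\sqrt{2\log(eT/h)},\qquad \sigma>0,\ \kappa\ge0 .
\]
The choice $\kappa=0$ is the plain scan, and $\kappa=1$ is the penalty of \cite{DS01} in the form used in \cite{FMS14}. The likelihood ratio scan uses $\Psi(h,s)=h\Lambda(s/h)$. Here $\Lambda$ is a nonnegative convex function with compact sublevel sets and $\Lambda(\mu)=0$, such as the Bernoulli or Poisson Kullback--Leibler divergence.
\end{exam}

\begin{exam}[Unknown baseline]\label{ex:unknown}
Here one conditions on the total $X_1+\dots+X_n=N$. Circular binary segmentation \cite{OVLW04} uses, up to a constant factor,
\[
\Psi(h,s)=\frac{|s-Nh/T|}{\sqrt{h(T-h)/T}},
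\]
with $0/0=0$. Kulldorff's Poisson scan \cite{Kul97} uses, for $N>0$,
\[
\Psi(h,s)=s\log\frac{sT}{Nh}+(N-s)\log\frac{(N-s)T}{N(T-h)} .
\]
The Bernoulli version, for $t_i=i$ and $0<N<T$, adds the same expression with $(s,N)$ replaced by $(h-s,T-N)$. The function $x\log(x/y)$ is extended to be lower semicontinuous on $[0,\infty)^2$ and $+\infty$ elsewhere.
\end{exam}

In each example, $u(h)$ and $v(h)$ are the largest and smallest $s$ with $\Psi(h,s)\le c$. The one-sided version, which looks only for elevated sums, keeps $u$ and sets $v\equiv-\infty$.

\subsection{Recursion with splitting}

Suppose that the $X_k$ are independent with laws $p_k$. Write $K_{ij}=[v(t_j-t_i),u(t_j-t_i)]\cap\R$, and let $*$ denote convolution. Start from $a_{jj}=\delta_0$. In increasing order of $j-i$, define the signed measures
\begin{equation}\label{eq:rec}
r_{ij}=p_{i+1}*a_{i+1,j}-\sum_{k=i+1}^{j-1}b_{ik}*a_{kj},
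\qquad a_{ij}=r_{ij}\big|_{K_{ij}},\qquad b_{ij}=r_{ij}\big|_{\R\setminus K_{ij}} .
\end{equation}
Thus each step forms one measure and splits it at the boundaries. The inside part $a_{ij}$ will turn out to be the law of $S((i,j])$ on the event that no subinterval of $(i,j]$ is rejected. The outside part $b_{ij}$ is kept as a correction for later steps.

The required probability \eqref{eq:target} is $a_{0n}(\R)$. For discrete data conditioned on the total, it is $a_{0n}(\{N\})/(p_1*\dots*p_n)(\{N\})$.

If $t_i=i$ and all $p_k$ equal $p$, the measures depend only on $h=j-i$, and \eqref{eq:rec} becomes
\begin{equation}\label{eq:stat}
a_h+b_h=p*a_{h-1}-\sum_{k=1}^{h-1}b_k*a_{h-k}.
\end{equation}

\begin{Rmk}
For integer data, let $P(z)$, $A(x,z)$ and $B(x,z)$ be the generating functions of $p$, $(a_h)_{h\ge0}$ and $(b_h)_{h\ge1}$. Then \eqref{eq:stat} reads
\[
A(x,z)\{1-xP(z)+B(x,z)\}=1\pmod{x^{n+1}} .
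\]
Apart from its constant term, $A$ is supported inside the acceptance region, and $B$ is supported outside it. This resembles a Wiener--Hopf factorization, with a curved region in place of a half-plane.
\end{Rmk}

\subsection{Generalization to dependent data}

The same formula handles hidden Markov data. Let $Q_0,\dots,Q_n$ take values in a set of size $q$, and suppose that $(X_k,Q_k)$ depends on the past only through $Q_{k-1}$. Let $p_k$ be the matrix-valued measure with entries
\[
p_k(E)_{yy'}=\PP(X_k\in E,\,Q_k=y'\mid Q_{k-1}=y).
\]
In \eqref{eq:rec}, take $a_{jj}$ to be $\delta_0$ times the identity matrix, and multiply matrices in the order written. Independent data are the case $q=1$.

\section{Theoretical Analysis}\label{sec:theory}

We first show that the recursion is exact, and then bound its cost.

\subsection{Exactness property}

Only the shape of the boundaries matters.

\begin{assum}\label{ass}
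The function $u$ is finite and concave on $(0,T]$. Either $v\equiv-\infty$, or $v$ is finite and convex on $(0,T]$ and
\begin{equation}\label{eq:compat}
u(\alpha+\beta)-u(\alpha)\ge v(\beta+\gamma)-v(\gamma)
\quad\text{for all }\alpha,\beta,\gamma>0\text{ with }\alpha+\beta+\gamma\le T .
\end{equation}
\end{assum}

Condition \eqref{eq:compat} is needed only when an upward rejection overlaps a downward one. It holds when the two boundaries move apart, and also when they close up symmetrically as in Example \ref{ex:unknown}.

\begin{prop}\label{prop:examples}
For every $c\ge0$, all statistics in Examples \ref{ex:known} and \ref{ex:unknown} satisfy Assumption \ref{ass}, in both their one-sided and two-sided versions.
\end{prop}

Say that $(i,j]$ and $(i',j']$ \emph{cross} if $i<i'<j<j'$ or $i'<i<j'<j$. A family of intervals is \emph{non-crossing} if no two of its members cross. For a set $H$ of intervals, put
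\[
Z(H)=\sum_{J\subset H,\ J\text{ non-crossing}}(-1)^{\#J},
\]
where the empty family is included. Let $H_{ij}$ be the set of rejected intervals contained in $(i,j]$, and let $A_{ij}=\ind\{H_{ij}=\emptyset\}$, with $A_{jj}=1$.

\begin{thm}\label{thm:path}
Under Assumption \ref{ass}, the following hold for every real sequence $X_1,\dots,X_n$ and all $0\le i<j\le n$. First, $Z(H_{ij})=A_{ij}$. Second,
\begin{equation}\label{eq:path}
A_{ij}=A_{i+1,j}-\sum_{k=i+1}^{j}B_{ik}A_{kj},
\end{equation}
where $B_{ik}=\ind\{(i,k]\text{ is rejected}\}\,Z(H_{ik}\setminus\{(i,k]\})$. Moreover, $|B_{ik}|\le2^{k-i-1}$.
\end{thm}

This theorem is deterministic. Ordinary inclusion--exclusion gives $A_{ij}$ as a sum over all subsets of $H_{ij}$, so the first assertion says that the terms containing a crossing cancel. In \eqref{eq:path}, the factors $B_{ik}$ and $A_{kj}$ depend on disjoint blocks of data. Taking expectations therefore gives the main result.

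\begin{thm}\label{thm:law}
Suppose that Assumption \ref{ass} holds and that the $X_k$ are independent, with arbitrary laws. Then the measures defined by \eqref{eq:rec} satisfy, for every Borel set $E$,
\[
a_{ij}(E)=\PP\bigl\{S((i,j])\in E\text{ and no interval contained in }(i,j]\text{ is rejected}\bigr\}.
\]
For hidden Markov data, $a_{ij}(E)_{yy'}$ is the probability of the same event together with $Q_j=y'$, given $Q_i=y$.
\end{thm}

\subsection{Computational property}

For nonnegative integer data, acceptance forces the total to be at most $u(T)$. Put $D=\max\{2,\lfloor u(T)\rfloor\}$. In Example \ref{ex:unknown} we have $u(T)=N$. The input consists of the masses $p_k(\{x\})$ for $x\le D$ and the integer limits of the sets $K_{ij}$.

\begin{thm}\label{thm:cost}
Suppose that Assumption \ref{ass} holds, $n\ge2$, and the $X_k$ are nonnegative integers. The probability \eqref{eq:target}, and its version conditional on the total, can be computed exactly in
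\begin{enumerate}
\item[(a)] $O(nD\log n\log(nD))$ arithmetic operations for i.i.d.\ data with $t_i=i$;
\item[(b)] $O(q^3n^3D\log D)$ arithmetic operations for general exposures and hidden Markov data.
\end{enumerate}
If the input probabilities are rational with common denominator $W$, the exact rational answer is obtained in a number of bit operations polynomial in $n$, $D$, $q$ and $\log W$.
\end{thm}

In particular, for a binary sequence of length $n$, the exact permutation $p$-value of circular binary segmentation or of the Bernoulli likelihood ratio scan takes $O(n^2\log^2n)$ arithmetic operations. For an observed value $m>0$, one takes $c$ just below $m$, so that $\{M_n\le c\}=\{M_n<m\}$. Exact critical values follow by bisection over the attainable values of $\Psi$.

For continuous data, Theorem \ref{thm:law} is an exact integral recursion. It can be evaluated deterministically with a guaranteed error.

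\begin{cor}\label{cor:cont}
Suppose that Assumption \ref{ass} holds and that the $X_k$ are independent with densities bounded by $C$. Let $\sum_k\PP(|X_k|>L)\le\epsilon/2$. Clipping each $X_k$ to $[-L,L]$ and rounding it to the nearest multiple of $\eta=\epsilon/(4Cn^3)$ changes \eqref{eq:target} by at most $\epsilon$. Given the rounded laws, \eqref{eq:target} is therefore computed to within $\epsilon$ in a number of operations polynomial in $n$ and $CL/\epsilon$.
\end{cor}

The next result shows that no Markov chain embedding can match Theorem \ref{thm:cost}. By an embedding we mean a state that is updated as each observation is read and that determines at the end whether some interval was rejected.

\begin{prop}\label{prop:states}
Let $d$ be a positive integer, $n=8d^4$, $t_i=i$ and $u(h)=-v(h)=10\sqrt{2h}$. For observations ranging over $\{-13,\dots,13\}$, every embedding has at least $2^d$ states after $n/2$ observations.
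\end{prop}

\section{Numerical Illustration}\label{sec:num}

We give an example small enough to check by hand. Let the $X_k$ be independent fair signs, and let $M_n=\max_I|S(I)|/\sqrt{|I|}$ and $c=7/4$. No interval of length at most three is rejected, so $a_h=p^{*h}$ and $b_h=0$ for $h\le3$. Table \ref{tab} shows the next five steps of \eqref{eq:stat}.

\begin{table}[h]
\centering
\caption{Masses of $2^h(a_h+b_h)$ at $s=-h,-h+2,\dots,h$. Bold entries belong to $a_h$ and the others to $b_h$.}\label{tab}
\smallskip
\begin{tabular}{ccc}
\toprule
$h$ & masses & $\PP(M_h\le7/4)$\\
\midrule
4 & $1,\ \mathbf{4},\ \mathbf{6},\ \mathbf{4},\ 1$ & $14/16$\\
5 & $-1,\ \mathbf{3},\ \mathbf{10},\ \mathbf{10},\ \mathbf{3},\ -1$ & $26/32$\\
6 & $0,\ \mathbf{2},\ \mathbf{12},\ \mathbf{20},\ \mathbf{12},\ \mathbf{2},\ 0$ & $48/64$\\
7 & $0,\ 1,\ \mathbf{12},\ \mathbf{31},\ \mathbf{31},\ \mathbf{12},\ 1,\ 0$ & $86/128$\\
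8 & $1,\ -2,\ \mathbf{8},\ \mathbf{40},\ \mathbf{62},\ \mathbf{40},\ \mathbf{8},\ -2,\ 1$ & $158/256$\\
\bottomrule
\end{tabular}
\end{table}

A direct count confirms the last column. Up to length eight, a sequence is accepted exactly when it has no run of four equal signs and contains neither ${+}{+}{+}{-}{+}{+}{+}$ nor its negative. The numbers of sequences without such a run are $14,26,48,88,162$. The second condition removes two sequences of length seven and four of length eight.

Some condition on the boundary is needed. For fair $0$--$1$ data, take $v\equiv-\infty$, $u(2)=1$ and $u(h)=h$ otherwise. This boundary is not concave, and the recursion returns the impossible value $a_3(\{3\})=-1/8$.

\section{Application to Multiresolution Regression}\label{sec:app}

For data $y_1,\dots,y_n$, Davies and Kovac \cite{DK01} seek the simplest function whose residuals pass a multiscale test. With all intervals included, the admissible functions form the set
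\[
\mathcal C(c)=\Bigl\{g\in\R^n:\ \Bigl|\sum_{k=i+1}^j(y_k-g_k)\Bigr|\le c\sqrt{j-i}\ \text{ for all }0\le i<j\le n\Bigr\}.
\]
Let $\mathcal L(g)$ be either the number of jumps of $g$ or its number of local extremes. These are, respectively, the number of nonzero differences $g_{k+1}-g_k$ and the number of sign changes among them.

Minimizing $\mathcal L$ over $\mathcal C(c)$ is a nonconvex problem in which long intervals couple distant parts of the fit. The taut string method of \cite{DK01} is not guaranteed to reach the minimum. The dynamic program of \cite{FMS14} tests only intervals on which the fit is constant. Theorem \ref{thm:law} lets us keep every constraint.

\begin{thm}\label{thm:DK}
Given rational $y_1,\dots,y_n$, $c>0$ and $\epsilon\in(0,1]$, one can find, in time polynomial in the input length and $1/\epsilon$, a vector $\hat g$ with
\[
\hat g\in\mathcal C((1+\epsilon)c)\qquad\text{and}\qquad\mathcal L(\hat g)\le\min_{g\in\mathcal C(c)}\mathcal L(g).
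\]
\end{thm}

No assumption is made on the data, and the tolerance affects only the threshold. Hence, whenever $\mathcal C(c)$ contains the true regression function with probability $1-\alpha$, the number $\mathcal L(\hat g)$ is a lower confidence bound at that level for its number of jumps or extremes.

\section{Discussion}\label{sec:disc}

For the standard scans over all intervals of a sequence, the exact null distribution is given by one convolution recursion, and for count data it is computable in polynomial time. For continuous data we obtain an exact formula and a deterministic approximation. Our results do not cover scans with a prescribed minimum or maximum window length, since such restrictions generally destroy concavity. They also do not cover vector-valued observations or spatial windows. The recursion has signed terms, so our guarantees are for exact arithmetic, and its floating-point stability remains to be studied.

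\bigskip
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}

\subsection*{S1\quad Proof of Theorem \ref{thm:path}}

Fix the sequence. If $i<i'<j<j'$, the \emph{sides} of the crossing pair $(i,j]$, $(i',j']$ are
\[
I_1=(i,i'],\qquad I_2=(i',j],\qquad I_3=(j,j'],\qquad I_4=(i,j'].
\]
Each side shares an endpoint with both members of the pair, so it crosses neither.

\begin{lem}\label{lem:score}
Under Assumption \ref{ass}, there is an injective real function $\xi$ on the intervals with the following properties.
\begin{enumerate}
\item[(i)] $I$ is rejected if and only if $\xi(I)>0$.
\item[(ii)] Every crossing pair $I,I'$ has a side $G$ with $\xi(G)>\min\{\xi(I),\xi(I')\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\xi^+(I)=S(I)-u(|I|)$, $\xi^-(I)=v(|I|)-S(I)$ and $\xi_0=\max(\xi^+,\xi^-)$. Then $\xi_0$ satisfies (i).

Let $I=I_1\cup I_2$ and $I'=I_2\cup I_3$ cross, and let $\alpha,\beta,\gamma$ be the lengths of $I_1,I_2,I_3$. We have $S(I)+S(I')=S(I_2)+S(I_4)$. Concavity gives $u(\alpha+\beta)+u(\beta+\gamma)\ge u(\beta)+u(\alpha+\beta+\gamma)$, and hence
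\[
\xi^+(I)+\xi^+(I')\le\xi^+(I_2)+\xi^+(I_4).
\]
If $v$ is finite, its convexity gives the same inequality for $\xi^-$. In that case, $S(I)-S(I')=S(I_1)-S(I_3)$ and \eqref{eq:compat} also give
\[
\xi^+(I)+\xi^-(I')\le\xi^+(I_1)+\xi^-(I_3).
\]
Exchanging $\alpha$ and $\gamma$ in \eqref{eq:compat} gives $\xi^-(I)+\xi^+(I')\le\xi^-(I_1)+\xi^+(I_3)$. So in every case
\begin{equation}\label{eq:four}
\xi_0(I)+\xi_0(I')\le\xi_0(G)+\xi_0(G')
\end{equation}
for $\{G,G'\}=\{I_2,I_4\}$ or for $\{G,G'\}=\{I_1,I_3\}$.

Now put $\xi((i,j])=\xi_0((i,j])-\delta\sqrt{j-i}$. The square root is strictly concave and strictly increasing, so for either choice of $\{G,G'\}$ this makes \eqref{eq:four} strict. For small $\delta>0$, the function $\xi$ is positive on rejected intervals and negative on the others. These finitely many strict inequalities survive a further small perturbation that makes $\xi$ injective. The larger of $\xi(G)$ and $\xi(G')$ then exceeds the average of $\xi(I)$ and $\xi(I')$, which proves (ii).
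\end{proof}

For $V\subset\{0,\dots,n\}$ and $\theta\in\R$, let $H(V,\theta)$ be the set of intervals $I$ with both endpoints in $V$ and $\xi(I)>\theta$.

\begin{lem}\label{lem:euler}
For all $V$ and $\theta$, we have $Z(H(V,\theta))=\ind\{H(V,\theta)=\emptyset\}$.
\end{lem}

\begin{proof}
We use induction on the size of $H=H(V,\theta)$, for all $V$ and $\theta$ simultaneously. The empty case is immediate.

Otherwise, let $I=(i,j]$ minimize $\xi$ over $H$. Since $\xi$ is injective, $H':=H\setminus\{I\}$ equals $H(V,\xi(I))$. Put
\[
V_1=\{k\in V:i\le k\le j\},\qquad V_2=\{k\in V:k\le i\text{ or }k\ge j\}.
\]
A member of $H'$ fails to cross $I$ exactly when both its endpoints lie in $V_1$ or both lie in $V_2$. These members therefore form the union of $H_1=H(V_1,\xi(I))$ and $H_2=H(V_2,\xi(I))$. The union is disjoint, because $V_1\cap V_2=\{i,j\}$ and $I\notin H'$. No member of $H_1$ crosses a member of $H_2$, because the latter has no endpoint strictly between $i$ and $j$. Separating the non-crossing families according to whether they contain $I$, we get
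\begin{equation}\label{eq:del}
Z(H)=Z(H')-Z(H_1)Z(H_2).
\end{equation}
The induction hypothesis applies to $H'$, $H_1$ and $H_2$.

If $H'$ is empty, \eqref{eq:del} equals $1-1=0$. If not, then $Z(H')=0$, and it suffices to show that $H_1\cup H_2$ is nonempty. Take $I'\in H'$. If $I'$ does not cross $I$, it lies in $H_1\cup H_2$. If it does, Lemma \ref{lem:score} gives a side $G$ with $\xi(G)>\xi(I)$. This side has its endpoints in $V$ and does not cross $I$, so it lies in $H_1\cup H_2$. Thus $Z(H)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:path}]
Lemma \ref{lem:euler} with $V=\{i,\dots,j\}$ and $\theta=0$ gives $Z(H_{ij})=A_{ij}$.

To prove \eqref{eq:path}, classify the non-crossing families in $H_{ij}$ by their longest member with left endpoint $i$. The families with no such member contribute $Z(H_{i+1,j})=A_{i+1,j}$. If the longest is $(i,k]$, then $(i,k]$ is rejected, and every other member lies inside $(i,k]$ or inside $(k,j]$. The two parts can be chosen separately. These families therefore contribute $-B_{ik}Z(H_{kj})=-B_{ik}A_{kj}$.

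Finally, \eqref{eq:path} gives $|B_{ij}|\le1+\sum_{i<k<j}|B_{ik}|$, and the bound follows by induction on $j-i$.
\end{proof}

\subsection*{S2\quad Proofs of Theorem \ref{thm:law} and Proposition \ref{prop:examples}}

\begin{proof}[Proof of Theorem \ref{thm:law}]
Define
\[
\tilde a_{ij}(E)=\mathbb E[A_{ij}\ind\{S((i,j])\in E\}],\qquad
\tilde b_{ij}(E)=\mathbb E[B_{ij}\ind\{S((i,j])\in E\}],
\]
and $\tilde a_{jj}=\delta_0$. Both $A_{ij}$ and $B_{ij}$ are bounded functions of $X_{i+1},\dots,X_j$. Multiply \eqref{eq:path} by $\ind\{S((i,j])\in E\}$ and take expectations. Independence gives
\[
\tilde a_{ij}+\tilde b_{ij}=p_{i+1}*\tilde a_{i+1,j}-\sum_{k=i+1}^{j-1}\tilde b_{ik}*\tilde a_{kj}.
\]
If $A_{ij}\ne0$, then $(i,j]$ is not rejected, so $\tilde a_{ij}$ is carried by $K_{ij}$. If $B_{ij}\ne0$, then $(i,j]$ is rejected, so $\tilde b_{ij}$ is carried by the complement of $K_{ij}$. The two measures are thus the restrictions of the right side to these two sets. By induction on $j-i$, they coincide with $a_{ij}$ and $b_{ij}$.

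For hidden Markov data, define the $(y,y')$ entries by inserting $\ind\{Q_j=y'\}$ and conditioning on $Q_i=y$. Summing over the state at each splitting point gives the same identity with matrix products.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:examples}]
In Example \ref{ex:known}, it suffices to show that $u(h)-\mu h$ and $\mu h-v(h)$ are concave and nondecreasing. The two sides of \eqref{eq:compat} are then separated by $\mu\beta$.

For the standardized scan, both functions equal $\sigma c\sqrt h+\sigma\kappa\sqrt{2h\log(eT/h)}$. This is concave and nondecreasing on $(0,T]$, because $h\log(eT/h)$ is. For the likelihood ratio scan, $h\Lambda(s/h)$ is jointly convex on $(0,\infty)\times\R$. Its sublevel set is convex and contains the ray $s=\mu h$. Both functions are therefore finite, concave and nonnegative on $(0,\infty)$, and hence nondecreasing.

In Example \ref{ex:unknown}, the set $\{(h,s):0\le h\le T,\ \Psi(h,s)\le c\}$ is compact and convex. It is an ellipse or a segment in the first case, and $x\log(x/y)$ is jointly convex in the others. The set contains the segment $s=Nh/T$ and is invariant under $(h,s)\mapsto(T-h,N-s)$. Hence $u$ is concave, $v$ is convex, and $v(h)=N-u(T-h)$. With $\alpha'=T-\beta-\gamma\ge\alpha$, concavity gives
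\[
v(\beta+\gamma)-v(\gamma)=u(\alpha'+\beta)-u(\alpha')\le u(\alpha+\beta)-u(\alpha).
\]
The one-sided versions need only the concavity of $u$.
\end{proof}

\subsection*{S3\quad Proofs of the computational results}

\begin{proof}[Proof of Theorem \ref{thm:cost}]
Represent each measure by its generating polynomial. All exponents are nonnegative, so we may truncate at degree $D$ throughout. Recursion \eqref{eq:rec} uses $O(n^3)$ matrix convolutions, each costing $O(q^3D\log D)$ by the fast Fourier transform. This proves (b). The denominator of the conditional probability needs only $n$ further convolutions.

For (a), we evaluate the sums in \eqref{eq:stat} by relaxed multiplication \cite{vdH02}, which works as follows. Partition the pairs of positive integers $(k,l)$ into the squares
\[
[2^\nu,2^{\nu+1})\times[m2^\nu,(m+1)2^\nu),\qquad \nu\ge0,\ m\ge1,
\]
and the mirror images of those with $m\ge2$. The products $b_k*a_l$ in such a square use only indices below $(m+1)2^\nu$. They contribute only to steps $h=k+l\ge(m+1)2^\nu$. We therefore compute all contributions of the square just before step $(m+1)2^\nu$.

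This is one product of bivariate polynomials of size $2^\nu\times(D+1)$, at cost $O(2^\nu D\log(nD))$. For each of the $O(\log n)$ values of $\nu$, there are $O(n/2^\nu)$ relevant squares. The terms $p*a_{h-1}$ cost $O(nD\log D)$ in total. This proves (a).

For rational input, induction in \eqref{eq:rec} shows that the masses of $W^{j-i}a_{ij}$ and $W^{j-i}b_{ij}$ on $\{0,\dots,D\}$ are integers. By Theorem \ref{thm:path}, they are at most $(2W)^{j-i}$ in absolute value. Carrying out \eqref{eq:rec} with ordinary integer arithmetic therefore takes polynomially many bit operations.
\end{proof}

For Poisson data conditioned on the total, one may replace the masses by the weights $(t_k-t_{k-1})^x/x!$, or by any constant multiple of them for each $k$. The recursion is multilinear in $p_1,\dots,p_n$, so the normalizing constants cancel. Rational exposures thus give rational input.

\begin{proof}[Proof of Corollary \ref{cor:cont}]
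Clipping changes some observation with probability at most $\epsilon/2$. Otherwise, rounding changes each $S(I)$ by at most $n\eta/2$. The decision on $I$ can then change only if $S(I)$ is within $n\eta/2$ of $u(|I|)$ or $v(|I|)$. Since $S(I)$ has density at most $C$, this has probability at most $2Cn\eta$. There are at most $n^2$ intervals, which gives a total of $\epsilon/2$. After rounding, all measures in \eqref{eq:rec} have $O(n+nL/\eta)$ atoms.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:states}]
Put $f(x)=10\sqrt x$ and $x_l=(d^2+ld)^2$ for $l=1,\dots,d$. For subsets $U,U'$ of $\{x_1,\dots,x_d\}$, define a path on the integers in $[-4d^4,4d^4]$ by $R(0)=0$ and, for $x\ge1$,
\[
R(-x)=-\bigl(\lfloor f(x)\rfloor-1+2\cdot\ind\{x\in U\}\bigr),\qquad
R(x)=\lfloor f(x)\rfloor-1+\ind\{x\in U'\}.
\]
Let the observations be the increments of $R$. The first half depends only on $U$, and the second half only on $U'$.

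On either half, $|R(\pm x)|-f(x)$ lies in $(-2,1]$. An interval of length $h$ within one half therefore has absolute sum at most $10\sqrt h+3\le10\sqrt{2h}$. It is not rejected, and the observations lie in $\{-13,\dots,13\}$.

Now consider the interval from $-x$ to $y$, where $x,y\ge1$. Its sum is positive. Unless $x\in U$ and $y\in U'$, the sum is at most $f(x)+f(y)\le10\sqrt{2(x+y)}$, so the interval is not rejected. If $x\in U$ and $y\in U'$, the sum equals $f(x)+f(y)+1$, while
\[
10\sqrt{2(x+y)}-f(x)-f(y)=\frac{10(\sqrt x-\sqrt y)^2}{\sqrt{2(x+y)}+\sqrt x+\sqrt y}.
\]
The right side is zero if $x=y$, and is at least $10d^2/(8d^2)>1$ otherwise.

Hence the sequence is accepted exactly when $U\cap U'=\emptyset$. Any two different sets $U$ are distinguished by a singleton $U'$, so they must lead to different states after $n/2$ observations.
\end{proof}

\subsection*{S4\quad Proof of Theorem \ref{thm:DK}}

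Let $\eta=\epsilon c/n$, and let $\mathcal G_k$ be the set of multiples of $\eta$ within distance $(1+\epsilon)c$ of $y_k$. It is nonempty and has at most $4n/\epsilon+1$ elements.

Round each coordinate of a minimizer of $\mathcal L$ over $\mathcal C(c)$ to the nearest multiple of $\eta$, breaking ties upward. Rounding is nondecreasing, so each difference $g_{k+1}-g_k$ keeps its sign or becomes zero. Thus $\mathcal L$ does not increase. A sum over $h$ indices changes by at most $h\eta/2\le\epsilon c\sqrt h$. The rounded vector therefore lies in $\mathcal C((1+\epsilon)c)$, and in particular in $\prod_k\mathcal G_k$. It suffices to minimize $\mathcal L$ over the intersection of these two sets.

Let the $g_k$ be independent and uniform on $\mathcal G_k$, and put $X_k=y_k-g_k$. Let $Q_k$ record $g_k$, the sign of the last nonzero difference if there is one, and $\mathcal L(g_1,\dots,g_k)$. Take $Q_0$ to be a fixed initial state. This is a hidden Markov model with $O(n^2/\epsilon)$ states at each step. Each interval sum takes $O(n^2/\epsilon)$ values. The boundaries $u(h)=-v(h)=(1+\epsilon)c\sqrt h$ satisfy Assumption \ref{ass}, and membership in $K_{ij}$ is decided exactly by squaring.

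By Theorem \ref{thm:law} and the bit-size argument of Theorem \ref{thm:cost}, we can compute
\[
\PP\{g\in\mathcal C((1+\epsilon)c),\ \mathcal L(g)=\ell\}
\]
exactly, for every $\ell$, in polynomial time. Choose the least $\ell$ for which it is positive. Then, for $k=1,\dots,n$ in turn, replace $\mathcal G_k$ by a single element for which this probability remains positive. This takes $O(n^2/\epsilon)$ further evaluations and produces $\hat g$. \qed

\end{document}
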